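\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{axiom}{Axiom}

\newcommand{\K}{\mathcal{K}}
\newcommand{\mon}{\mathfrak{C}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\Dec}{\mathcal{D}}
\newcommand{\tp}{\operatorname{ga-tp}}
\newcommand{\gaS}{\operatorname{ga-S}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ind}[1]{\mathrel{\downarrow_{#1}}}
\newcommand{\nind}[1]{\mathrel{\not\downarrow_{#1}}}

\begin{document}

\title{A short proof of the abstract decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the decomposition theorem of Grossberg and
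Lessmann: in an abstract elementary class with NDOP that satisfies their
axioms on independence, primary models and regular types, every model is
primary and minimal over an independent tree of submodels with any
prescribed root. We apply Zorn's Lemma once, to pairs consisting of a tree
and a model. No reduction to finite subtrees and no induction on trees is
needed, and the uniqueness of primary models is not used.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to simplify the proof that, under NDOP, models
decompose into independent trees.

Saharon Shelah \cite{Sh1}, \cite[Chapter X]{Sh2} obtained such
decompositions for the $\aleph_\epsilon$-saturated models of a superstable
theory, as the structure half of his Main Gap; see \cite{HM} and \cite{Ba}
for expositions. Grossberg and Hart \cite{GH} carried the result to excellent
classes, and Hyttinen and Shelah \cite{HS1,HS2} to homogeneous model theory.
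Rami Grossberg and Olivier Lessmann then gave axioms for an abstract
elementary class under which a single decomposition theorem
\cite[Theorem 1.32]{GL} covers these cases; see also \cite{CK}. This is the
theorem we reprove.

The proof in \cite{GL} follows the classical pattern, of which
\cite[Section 4]{LS} is a more recent first order instance. One fixes a
maximal decomposition of the model $N$, and then needs two facts about
trees. The first is that every decomposition is an independent system
\cite[1.26--1.28]{GL}. The second is that NDOP passes from pairs to trees: a
regular type over a model primary over an independent tree is nonorthogonal
to some node \cite[1.24 and 1.30]{GL}. Each is proved by reduction to finite
trees followed by induction. For the second, the primary model has to be
presented first as a continuous union of primary models over subtrees, and
then as a primary model over two independent such models.

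We use neither fact. Say that a tree \emph{controls} a model $Q$ containing
it if every regular type nonorthogonal to $Q$ is nonorthogonal to some node.
Take a maximal \emph{pair}, consisting of an independent decomposition and a
model $Q\prec N$ that it controls. If $Q\neq N$, we can add a leaf
independent from $Q$, and replace $Q$ by a primary model over $Q$ and the
leaf. Control persists by NDOP for these two models. So $Q=N$. But a tree
that controls $N$ controls every model between itself and $N$, and every
larger tree in $N$ still controls $N$. If there were a proper intermediate
model, we could therefore add a leaf once more. So there is none, and $N$ is
minimal, hence primary, over the tree.

Several ingredients are borrowed. The way a new leaf is found is Shelah's,
and is the one used in \cite{GL}. Independence is made part of the notion of
decomposition in \cite{HS2} and \cite{LS}. Chains of models that absorb a
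given tree one node at a time are used by Baldwin and Shelah
\cite[Chapter III]{BS}; compare also the proof of \cite[Theorem 5.13]{HS1}.
The lemmas of Sections 1 and 2 are classical in content and have counterparts
in \cite{GL}; we prove all of them from the axioms. What is new, to our
knowledge, is to maximise the tree and the controlled model together, and to
obtain minimality from the same maximal pair.

Section 1 lists the axioms. Section 2 derives the orthogonality calculus that
we need. Section 3 proves the decomposition theorem (Theorem~\ref{dec}). We
do not revisit the applications in \cite{GL}, namely the verification of the
axioms and the counting of models for finite diagrams.

\section{The axiomatic framework}

Throughout, $(\K,\prec)$ is an abstract elementary class with amalgamation
and joint embedding, and $\mon\in\K$ is $\bar\kappa$-model homogeneous for a
large cardinal $\bar\kappa$.

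\begin{convention}
Sets are subsets of $\mon$ of size less than $\bar\kappa$, and \emph{models}
are $\prec$-submodels of $\mon$ of size less than $\bar\kappa$. Between
models, $\subseteq$ and $\prec$ therefore agree. The letters $a,b,c$ denote
finite tuples, $a\in M$ means that all entries of $a$ lie in $M$, and $AB$
stands for $A\cup B$.
\end{convention}

By a \emph{type} we mean the Galois type $\tp(a/M)$ of a finite tuple over a
model. It is \emph{algebraic} if $a\in M$. The set of types over $M$ is
$\gaS(M)$. By model homogeneity, if $\tp(a/M)=\tp(b/M)$, then any model
containing $Ma$ has a $\K$-embedding into $\mon$ that fixes $M$ pointwise and
sends $a$ to $b$. Applying such a map is called \emph{conjugating over $M$}.

We are given a relation $A\ind{M}C$ between sets $A,C$ and models $M$.

\begin{axiom}[{\bf Independence}]\label{a:ind}\hfill
\begin{enumerate}
\item ({\bf Definition}) $A\ind{M}C$ is equivalent to $A\ind{M}MC$.
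\item ({\bf Triviality}) If $a\ind{M}a$, then $a\in M$.
\item ({\bf Finite Character}) $A\ind{M}C$ holds exactly when
$A'\ind{M}C'$ for all finite $A'\subseteq A$ and $C'\subseteq C$.
\item ({\bf Local Character}) If $M$ is the union of a chain
$M_0\prec M_1\prec\cdots$ of length $\omega$, then each $a$ satisfies
$a\ind{M_n}M$ for some $n$.
\item ({\bf Transitivity}) For $M\prec M'\subseteq C$, the relation
$A\ind{M}C$ holds exactly when both $A\ind{M}M'$ and $A\ind{M'}C$.
\item ({\bf Symmetry}) $A\ind{M}C$ implies $C\ind{M}A$.
\item ({\bf Invariance}) $\K$-embeddings preserve the relation and its
negation.
\end{enumerate}
\end{axiom}

By (3), independence passes to subsets on either side. By (1) and (5), for
$M\prec M'$ and any $C$,
\[
A\ind{M}M'C
\quad\Longleftrightarrow\quad
A\ind{M}M'\ \text{ and }\ A\ind{M'}C .
\]
We use these two facts and Symmetry without comment.

A type $\tp(a/L)$ is \emph{free over} $M\prec L$ if $a\ind{M}L$.

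\begin{axiom}[{\bf Stationarity}]\label{a:stat}
If $M\prec L$, each $p\in\gaS(M)$ has exactly one extension
$p_L\in\gaS(L)$ that is free over $M$.
\end{axiom}

For algebraic $p$ this is automatic, since Local Character for a constant
chain gives $L\ind{M}M$. Note that $p_M=p$, and that $(p_L)_{L'}=p_{L'}$
whenever $M\prec L\prec L'$.

We are also given a notion of a model being \emph{primary over} one of its
subsets. A \emph{tree} is a nonempty set $I$ of finite sequences closed under
initial segments. We write $\eta\trianglelefteq\nu$ if $\eta$ is an initial
segment of $\nu$, possibly equal to $\nu$, and $\eta^-$ for the immediate
predecessor of $\eta\neq\langle\rangle$.

\begin{definition}
A family of models $\langle M_\eta\mid\eta\in I\rangle$ indexed by a tree is a
\emph{system} if $\eta\trianglelefteq\nu$ implies $M_\eta\prec M_\nu$. The
system is \emph{independent} if, for each $\eta\neq\langle\rangle$ in $I$,
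\[
M_\eta\ind{M_{\eta^-}}
\bigcup\{M_\nu\mid \nu\in I,\ \eta\ntrianglelefteq\nu\}.
\]
\end{definition}

\begin{axiom}[{\bf Existence of primary models}]\label{a:prim}
Each model $N$ has a $\prec$-submodel primary over $A$, whenever $A$ is
\begin{enumerate}
\item the empty set, or
\item a set $Ma$, where $M\prec N$, $a\in N$ and $a\notin M$, or
\item the union of an independent system of $\prec$-submodels of $N$.
\end{enumerate}
\end{axiom}

We write $M(a)$ for an arbitrary primary model over $Ma$.

\begin{axiom}[{\bf Dominance}]
If $A\ind{M}C$ and $Q$ is primary over $MC$, then $A\ind{M}Q$.
\end{axiom}

\begin{lemma}[Concatenation]\label{concat}
Let $Q\prec P$, where $Q$ is primary over $B$, and let $M,M'\subseteq B$ be
models. If $X\subseteq P$, $X\ind{M}B$ and $Y\ind{M'}P$, then $X\ind{M}BY$.
\end{lemma}

\begin{proof}
Dominance gives $X\ind{M}Q$. As $M'\prec Q\prec P$, we have $Y\ind{Q}P$, so
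$X\ind{Q}Y$. Hence $X\ind{M}QY$.
\end{proof}

\begin{definition}\hfill
\begin{enumerate}
\item Types $p$ and $q$ are \emph{orthogonal}, $p\perp q$, if $a\ind{L}b$
whenever $L$ is a model containing both their domains, $a\models p_L$ and
$b\models q_L$.
\item $p\perp L$ means that $p\perp q$ for all $q\in\gaS(L)$. For
$M\prec M'$, the notation $M'/M\perp L$ means that $\tp(b/M)\perp L$ for all
$b\in M'$.
\item A nonalgebraic $p\in\gaS(M)$ is \emph{regular} if, whenever
$K\prec M\prec L$ and $p$ is free over $K$, every extension of
$p\restriction K$ in $\gaS(L)$ other than $p_L$ is orthogonal to $p$.
\end{enumerate}
\end{definition}

\begin{axiom}[{\bf Existence of regular types}]\label{a:reg}
If $M\prec N$ and $M\neq N$, then $\tp(b/M)$ is regular for some $b\in N$.
\end{axiom}

\begin{axiom}[{\bf Perp I}]
If $L\prec M$, and $p\in\gaS(M)$ is regular with $p\not\perp L$, then
$p\not\perp q$ for some regular $q\in\gaS(L)$.
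\end{axiom}

\begin{axiom}[{\bf Equivalence}]\label{a:equiv}
If $p,q\in\gaS(M)$ are regular, $p\not\perp q$ and $b\models p$, then $M(b)$
realises $q$.
\end{axiom}

\begin{remark}
All of Axioms \ref{a:ind}--\ref{a:equiv} are assumed in \cite{GL}. We have
dropped their Axiom 4 (primary models are prime and unique), their separate
Monotonicity clause, and one direction of Equivalence. We have made explicit
that Triviality concerns tuples outside the base and that regular types are
nonalgebraic. The base of the independence in the definition of orthogonality
is misprinted in \cite[Definition 1.18]{GL}; ours is the form used in the
proofs there.
\end{remark}

\section{Orthogonality calculus}

We first check that orthogonality and regularity are preserved under free
extensions.

\begin{lemma}[Parallelism]\label{par}
Let $p\in\gaS(M)$, let $M\prec M'$, and let $q$ be any type. Then $p\perp q$
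if and only if $p_{M'}\perp q$.
\end{lemma}

\begin{proof}
Left to right is immediate. Assume $p_{M'}\perp q$. Let $L$ contain the
domains of $p$ and $q$, and let $a\models p_L$, $b\models q_L$. Take a model
$L'\supseteq LM'$. Whether $a\ind{L}b$ depends only on $\tp(ab/L)$, so by
Stationarity we may assume $ab\ind{L}L'$. Then $a\models p_{L'}$ and
$b\models q_{L'}$, so $a\ind{L'}b$. With $a\ind{L}L'$, this gives
$a\ind{L}b$.
\end{proof}

\begin{lemma}\label{reg}
If $p\in\gaS(M)$ is regular and $M\prec M'$, then $p_{M'}$ is regular.
\end{lemma}

\begin{proof}
By Triviality, $p_{M'}$ is nonalgebraic. Suppose it is free over $K\prec M'$,
and let $r=p_{M'}\restriction K$, so that $r_L=p_L$ for all $L\succ M'$. We
claim:
\begin{equation}\tag{$*$}
\text{if $a,b\models r$, \ $a\nind{K}c$ \ and \ $b\ind{K}c$, \ then
$b\ind{K}ac$.}
\end{equation}
Only $\tp(abc/K)$ matters, so we may assume $abc\ind{K}M'$. Then
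$a\models p_{M'}$ and $c\notin M'$. Choose $K(c)\prec K(abc)$. Dominance gives
$M'\ind{K}K(abc)$, so Concatenation, with $B=Kc$, $X=b$ and $Y=M'$, gives
$b\ind{K}M'c$. Put $H=M'(c)$. By Dominance $b\ind{K}H$, so
$b\models r_H=p_H$. On the other hand, $\tp(a/H)$ extends $p$, and it differs
from $r_H$ because $a\nind{K}c$. As $p$ is regular, $\tp(a/H)\perp p$. Thus
$b\ind{H}a$, so $b\ind{K}Ha$, which proves $(*)$.

Now let $L\succ M'$, and let $q\in\gaS(L)$ extend $r$, with $q\neq r_L$. Let
$L'\succ L$, $a\models q_{L'}$ and $b\models r_{L'}$. By Stationarity
$a\nind{K}L$, so $a\nind{K}c_0$ for some $c_0\in L$. Then $(*)$ applies to
every $c\in L'$ extending $c_0$. Finite Character gives $b\ind{K}L'a$, so
$b\ind{L'}a$. Hence $q\perp p_{M'}$.
\end{proof}

\begin{lemma}\label{perp}\hfill
\begin{enumerate}
\item If $L\prec M$, $a\notin M$ and $\tp(a/M)\perp L$, then
$M(a)/M\perp L$.
\item If $p,q$ are regular, $p\not\perp q$ and $p\perp L$, then $q\perp L$.
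\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b\in M(a)$, $r\in\gaS(L)$ and $H\succ M$. Given
$b'\models\tp(b/M)_H$ and $c\models r_H$, we must show $b'\ind{H}c$. In any
realisation of $\tp(ab/M)_H$, the second tuple has the same type over $H$ as
$b'$. Conjugating over $H$, we find $a'$ with $a'b'\models\tp(ab/M)_H$.
Conjugating over $M$, and carrying $H$ and $c$ along, we may assume
$a'b'=ab$; this does not move $r$, as $L\prec M$. Now $a\ind{M}H$, and
$a\ind{H}c$ since $\tp(a/M)\perp r$. So $a\ind{M}Hc$. Dominance gives
$b\ind{M}Hc$, whence $b\ind{H}c$.

(2) By Lemmas \ref{par} and \ref{reg}, we may assume that $p$ and $q$ are
over the same model $M\succ L$. Let $a\models p$. By Equivalence $M(a)$
realises $q$, and (1) applies.
\end{proof}

\section{NDOP and the decomposition theorem}

\begin{definition}\label{d:ndop}
The class $\K$ has \emph{NDOP} if the following holds. Suppose
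$L_0\prec L_1,L_2$, with $L_1\ind{L_0}L_2$, and $L$ is primary over $L_1L_2$.
Then no regular type over $L$ is orthogonal to both $L_1$ and $L_2$.
\end{definition}

For a model $L$, let $\Reg(L)$ be the set of regular types $p$, over arbitrary
models, such that $p\not\perp L$.

\begin{lemma}\label{supp}\hfill
\begin{enumerate}
\item If $L\prec L'$, then $\Reg(L)\subseteq\Reg(L')$.
\item If a model $L$ is the union of a chain of models $L_i$, then
$\Reg(L)=\bigcup_i\Reg(L_i)$.
\item If $\K$ has NDOP and $L,L_1,L_2$ are as in Definition~\ref{d:ndop},
then $\Reg(L)=\Reg(L_1)\cup\Reg(L_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parallelism gives (1), and hence the inclusions $\supseteq$ in (2) and (3).
Let $p\in\Reg(L)$.

(2) Say $p\not\perp\tp(b/L)$. Then $b\ind{L_i}L$ for some $i$. Otherwise
Finite Character would yield $L_{i_0}\prec L_{i_1}\prec\cdots$ with
$b\nind{L_{i_n}}L_{i_{n+1}}$ for all $n<\omega$, against Local Character. By
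Parallelism, $p\not\perp\tp(b/L_i)$.

(3) Apply Perp I to the free extension of $p$ to a model containing $L$. By
Lemmas \ref{par} and \ref{reg}, we obtain a regular $q\in\gaS(L)$ with
$p\not\perp q$. By NDOP, $q\not\perp L_i$ for some $i\in\{1,2\}$. By
Lemma~\ref{perp}(2), $p\not\perp L_i$.
\end{proof}

\begin{definition}\label{d:dec}
Let $M\prec N$. A \emph{decomposition of $N$ over $M$} consists of a system
$\langle M_\eta\mid\eta\in I\rangle$ of $\prec$-submodels of $N$ with
$M_{\langle\rangle}=M$, and of tuples $a_\eta$, such that for every
$\eta\neq\langle\rangle$ in $I$:
\begin{enumerate}
\item $\tp(a_\eta/M_{\eta^-})$ is regular, and $M_\eta$ is primary over
$M_{\eta^-}a_\eta$;
\item $M_\eta/M_{\eta^-}\perp M_{\eta^{--}}$, if $\eta^-\neq\langle\rangle$;
\item $M_\eta\ind{M_{\eta^-}}\bigcup\{M_\nu\mid\nu^-=\eta^-,\ \nu\neq\eta\}$.
\end{enumerate}
\end{definition}

If the system is independent, then (3) holds automatically.

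Fix $M\prec N$. Let $\Dec$ consist of those decompositions
$\dd=\langle M_\eta,a_\eta\mid\eta\in I\rangle$ of $N$ over $M$ whose system
is independent, and in which $a_\eta$ is the last entry of $\eta$ for each
$\eta\neq\langle\rangle$. The second requirement only serves to name the
nodes, and makes $\Dec$ a set. We say that $\dd'$ \emph{extends} $\dd$ if
$\dd$ is the restriction of $\dd'$ to a subtree. Put
$M_{\dd}=\bigcup_{\eta\in I}M_\eta$.

\begin{definition}
A decomposition $\dd\in\Dec$ \emph{controls} a model $P$ if
\[
M_{\dd}\subseteq P\prec N
\qquad\text{and}\qquad
\Reg(P)\subseteq\bigcup_{\eta\in I}\Reg(M_\eta).
\]
\end{definition}

\begin{lemma}[Adding a leaf]\label{leaf}
Suppose that $\dd\in\Dec$ controls $P$ and that $P\neq N$. Then $\dd$ has an
extension $\dd'\in\Dec$ with exactly one new node $\nu$, and such that
$M_\nu\ind{M_{\nu^-}}P$.
\end{lemma}

\begin{proof}
By Axiom~\ref{a:reg}, pick $b\in N$ with $p=\tp(b/P)$ regular. Triviality
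gives $p\not\perp p$, so $p\in\Reg(P)$. As $\dd$ controls $P$, there is
$\eta\in I$ with $p\not\perp M_\eta$; take one of least length. By Perp I,
$p\not\perp q$ for some regular $q\in\gaS(M_\eta)$. By Lemmas \ref{par} and
\ref{reg}, $q_P$ is regular and nonorthogonal to $p$. Choosing $P(b)\prec N$,
we obtain from Equivalence some $a\in N$ realising $q_P$. Put
\[
\nu=\eta^\frown\langle a\rangle,\qquad a_\nu=a,\qquad
M_\nu=M_\eta(a)\prec N .
\]
Since $a\notin P$, the node $\nu$ is new. Since $a\ind{M_\eta}P$, Dominance
gives
\begin{equation}\tag{$\dagger$}
M_\nu\ind{M_\eta}P .
\end{equation}
Clause (1) of Definition~\ref{d:dec} holds at $\nu$ by construction. If
$\eta\neq\langle\rangle$, then $p\perp M_{\eta^-}$ by the choice of $\eta$.
Lemma~\ref{perp} then gives $q\perp M_{\eta^-}$ and
$M_\nu/M_\eta\perp M_{\eta^-}$, which is clause (2).

It remains to see that the enlarged system is independent. At $\nu$ this
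follows from $(\dagger)$. Let $\rho\in I$, $\rho\neq\langle\rangle$. If
$\rho\trianglelefteq\eta$, the condition at $\rho$ is unchanged. Otherwise let
\[
B=\bigcup\{M_\sigma\mid\sigma\in I,\ \rho\ntrianglelefteq\sigma\}.
\]
This is the union of an independent system inside $P$, so some $Q\prec P$ is
primary over $B$. Moreover $B$ contains $M_{\rho^-}$ and $M_\eta$, and
$M_\rho\ind{M_{\rho^-}}B$. Concatenation and $(\dagger)$ now give
$M_\rho\ind{M_{\rho^-}}BM_\nu$, which is the condition at $\rho$.
\end{proof}

We call $N$ \emph{minimal over} $A\subseteq N$ if $A\subseteq P\prec N$
implies $P=N$. In \cite{GL} this is required only of models $P$ primary
over $A$.

\begin{theorem}\label{dec}
Assume that $\K$ has NDOP, and let $M\prec N$. Then $N$ is primary and
minimal over $\bigcup_{\eta\in I}M_\eta$ for some decomposition
$\langle M_\eta,a_\eta\mid\eta\in I\rangle$ of $N$ over $M$ whose system is
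independent.
\end{theorem}

\begin{proof}
Consider the pairs $(\dd,Q)$ such that $\dd\in\Dec$ controls $Q$. Put
$(\dd,Q)\leq(\dd',Q')$ if $\dd'$ extends $\dd$ and $Q\prec Q'$. There is at
least one pair, since the decomposition with a single node controls $M$.
Given a nonempty chain of pairs, the union of the decompositions lies in
$\Dec$ by Finite Character, and it controls the union of the models by
Lemma~\ref{supp}(2). By Zorn's Lemma there is a maximal pair $(\dd,Q)$.

First, $Q=N$. If not, apply Lemma~\ref{leaf} with $P=Q$ to get $\dd'$ and
$\nu$. The models $Q$ and $M_\nu$, placed above the root $M_{\nu^-}$, form an
independent system with three nodes. So some $Q'\prec N$ is primary over
$QM_\nu$. By Lemma~\ref{supp}(3),
\[
\Reg(Q')=\Reg(Q)\cup\Reg(M_\nu).
\]
Hence $\dd'$ controls $Q'$, and $(\dd',Q')$ is a larger pair, a
contradiction.

Next, let $M_{\dd}\subseteq P\prec N$. Since $\dd$ controls $N$, it controls
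$P$, by Lemma~\ref{supp}(1). If $P\neq N$, then Lemma~\ref{leaf} gives a
proper extension $\dd'\in\Dec$ of $\dd$. But $\dd'$ lies inside $N$ and has
all the nodes of $\dd$, so it too controls $N$. Then $(\dd',N)$ is a larger
pair, again a contradiction. Thus $N$ is minimal over $M_{\dd}$.

Finally, by Axiom~\ref{a:prim}(3) some $P\prec N$ is primary over $M_{\dd}$,
and minimality forces $P=N$.
\end{proof}

\begin{corollary}
If $\K$ has NDOP, then every model is primary and minimal over the union of a
decomposition whose root is primary over the empty set.
\end{corollary}

\begin{proof}
Apply the theorem to a submodel $M$ given by Axiom~\ref{a:prim}(1).
\end{proof}

\subsection{Examples}

Our hypotheses are among those of \cite{GL}, so the proof applies to every
class in their framework. The examples treated there are the models of an
$\aleph_0$-stable theory, the $\aleph_\epsilon$-saturated models of a
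superstable theory, the models of an excellent Scott sentence, the locally
saturated models of a superstable diagram, and the
$(D,\aleph_0)$-homogeneous models of a totally transcendental diagram $D$.
We refer to \cite{GL}, and to the sources given there, for the axioms in each
case.

\end{document}
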